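\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mi}{M^{\mathrm{int}}}
\newcommand{\n}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Partial data problem with time-dependent lower order terms]{Partial data inverse problem for hyperbolic equations with time-dependent lower order terms and arbitrary transversal geometry}
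\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determination of a time-dependent one-form and potential in the wave equation on a compact Riemannian manifold. Waves are generated at the initial time and on a part $U$ of the lateral boundary. The final displacement and the Neumann data on a part $V$ are observed. We prove uniqueness up to the natural gauge whenever $U\cup V$ has full measure in the lateral boundary. In particular, $V$ may be empty. The result applies to conformally transversally anisotropic manifolds with no condition on the transversal manifold, and to manifolds with injective geodesic ray transform. The proof uses reflected Gaussian beams in place of Carleman estimates.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This paper concerns the recovery of the time-dependent lower order coefficients of a wave operator from partial Cauchy data. Liu, Saksala, and Yan \cite{LSY24} recovered a damping coefficient and a potential on conformally transversally anisotropic manifolds. They prescribe the initial data and the Dirichlet data, and observe the final displacement together with the Neumann data on about half of the boundary. They also assume that attenuated ray transforms are injective on the transversal manifold. We show that neither the Neumann data nor the injectivity assumption is needed, and we recover a general first order term.

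Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\ge2$ with smooth boundary and outward unit normal $\nu$. For $T>0$ put $Q=(0,T)\times\Mi$ and $\Sigma=(0,T)\times\p M$. We write $\Box=\p_t^2-\Delta_g$, and $\n{\cdot,\cdot}$ for the complex bilinear product of covectors induced by $dt^2-g$. Let $A=a\,dt+\omega$ be a complex one-form on $\overline Q$ of class $W^{1,\infty}$, where $\omega$ is a time-dependent one-form on $M$, and let $q\in L^\infty(Q)$. We consider the operator
\begin{equation}\label{eq:op}
\cL_{A,q}u=\Box u+\n{A,du}+qu=\Box u+a\p_tu-\n{\omega,d_xu}_g+qu .
\end{equation}
Our results cover two classes of manifolds. The first is the following.

\begin{defn}
We call $(M,g)$ transversally anisotropic (TA) if $M$ is a compact domain with smooth boundary in $\R\times M_0$ and $g=dx_1^2\oplus g_0$, where $(M_0,g_0)$ is a closed Riemannian manifold. If instead $g=c(dx_1^2\oplus g_0)$ with $c>0$ smooth, we call $(M,g)$ conformally transversally anisotropic (CTA).
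\end{defn}

A compact manifold with boundary embeds isometrically in a closed one of the same dimension, so the CTA manifolds of \cite{LSY24} are included.

For the second class, recall that a unit speed geodesic $\sigma:[0,\ell]\to M$ is \emph{nontangential} if it meets $\p M$ exactly at its endpoints, and does so transversally. We parametrize such geodesics by $\dot\sigma(0)$.

\smallskip
\noindent\textbf{Assumption 1.} If $f\in L^\infty(M)$, $\alpha$ is a Lipschitz one-form on $M$, and $\int_0^\ell(f(\sigma)+\alpha(\dot\sigma))\,dr=0$ for almost every nontangential geodesic $\sigma$, then $f=0$ and $\alpha=dp$ for some $p\in C^1(M)$ with $p|_{\p M}=0$.
\smallskip

This is a condition on $M$ itself, and it is not imposed in the TA case. Simple manifolds satisfy it by \cite[Theorems 3 and 4]{SU}, since reversing $\sigma$ separates $f$ from $\alpha$.

We now describe the data. Let $U,V\subset\Sigma$ be open sets, possibly empty, such that
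\begin{equation}\label{eq:cover}
\Sigma\setminus(U\cup V)\ \text{ has measure zero.}
\end{equation}
For $(u_0,u_1,f)\in\mathcal D_U:=H^1_0(M)\times L^2(M)\times C_0^\infty(U)$, let $u$ solve
\begin{equation}\label{eq:ibvp}
\cL_{A,q}u=0\ \text{ in }Q,\qquad u|_{t=0}=u_0,\qquad(\p_tu+\tfrac12au)|_{t=0}=u_1,\qquad u|_\Sigma=f,
\end{equation}
and define
\[
\Lambda^{U,V}_{A,q}(u_0,u_1,f)=\big(u|_{t=T},\ (\p_\nu u+\tfrac12\omega(\nu)u)|_V\big).
\]
The terms containing $a$ and $\omega$ make this map gauge invariant. Our main result is the following.

\begin{thm}\label{thm:main}
Let $T>0$, let $(M,g)$ be a TA manifold or satisfy Assumption 1, and let $U,V$ satisfy \eqref{eq:cover}. Let $A_1,A_2$ be one-forms of class $W^{1,\infty}(Q)$, and let $q_1,q_2\in L^\infty(Q)$. Then $\Lambda^{U,V}_{A_1,q_1}=\Lambda^{U,V}_{A_2,q_2}$ if and only if there is $\psi\in W^{2,\infty}(Q)$ with $\psi|_{\p Q}=0$ such that
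\begin{equation}\label{eq:gauge}
A_2=A_1+2d\psi,\qquad q_2=q_1+\Box\psi+\n{d\psi,d\psi}+\n{A_1,d\psi}.
\end{equation}
\end{thm}

With $U=\Sigma$ and $V=\emptyset$, only the final displacement is observed. With $U=\emptyset$ and $V=\Sigma$, no boundary source is used. For the operator of \cite{LSY24} there is no gauge, and ordinary Cauchy data can be used.

\begin{cor}\label{cor:damping}
Let $(M,g)$ be a CTA manifold with conformal factor $c$, let $T>0$, and let $U,V$ satisfy \eqref{eq:cover}. Let $a_i\in W^{1,\infty}(Q)$ and $q_i\in L^\infty(Q)$. Suppose that the solutions of
\[
c^{-1}\p_t^2u-\Delta_gu+a_i\p_tu+q_iu=0,\qquad i=1,2,
\]
have the same $u|_{t=T}$ and $\p_\nu u|_V$ whenever they have the same $(u|_{t=0},\p_tu|_{t=0},u|_\Sigma)\in\mathcal D_U$. Then $a_1=a_2$ and $q_1=q_2$ in $Q$.
\end{cor}

The case $U=\Sigma$, $V=\emptyset$ contains the main theorem of \cite{LSY24}. It removes four hypotheses of that theorem: the Neumann measurements, the injectivity of the attenuated ray transform, the equality of the coefficients on $\p Q$, and the continuity of the potentials.

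In many cases the initial displacement can also be taken to be zero.

\begin{thm}\label{thm:restricted}
Theorem \ref{thm:main} remains true for the restrictions of $\Lambda^{U,V}_{A_i,q_i}$ to $u_0=0$ in each of the following cases.
\begin{enumerate}
\item[(a)] The $2T$-periodic billiard trajectories of $M$ form a set of Liouville measure zero. For a given $(M,g)$, this holds for all but countably many $T$.
\item[(b)] $(M,g)$ is a TA manifold, $U\supset(0,T)\times\{\p_\nu x_1>0\}$, and $V\supset(0,T)\times\{\p_\nu x_1<0\}$.
\end{enumerate}
\end{thm}

Part (b), with the conformal reduction \eqref{eq:conformal} below, contains \cite[Theorem 1.4]{KO} and the main theorem of \cite{LSY25}. Those results recover only a potential, and they require the transversal manifold to be simple or to have injective attenuated ray transforms. The global recovery of a one-form and a potential from such partial data is stated as an open problem in \cite{LSY24,LSY25}. Theorems \ref{thm:main} and \ref{thm:restricted} solve it in the geometric setting of those papers.

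Some covering condition is necessary for the conclusion of Theorem \ref{thm:main}. If $U\cup V$ misses an open subset of $\Sigma$, then gauge functions that are nonzero there can also preserve the data. We make no claim about gauge invariant quantities in that situation. We also do not treat purely lateral data, which is the other open problem in \cite{LSY24}.

\subsection{Previous literature}

In Euclidean space, Stefanov \cite{Ste} recovered time-dependent potentials by a reduction to the light ray transform, and Salazar \cite{Sal} treated vector potentials. Isakov \cite{Isa} obtained uniqueness in a whole finite cylinder by using data at $t=0$ and $t=T$. Partial data results are due to Kian \cite{Kia17,Kia16} for potentials and damping coefficients, and to Krishnan and Vashisth \cite{KV} for vector potentials. On manifolds, the works closest to ours are \cite{KO,LSY24,LSY25}. All of these partial data results use boundary Carleman estimates, and they observe the Neumann data on about half of the boundary. The recent parabolic analogues \cite{LP,ZDJ} also keep an injectivity assumption on the transversal manifold.

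With full lateral data, Stefanov and Yang \cite{SY} recovered the light ray transforms of the lower order terms. Feizmohammadi, Ilmavirta, Kian, and Oksanen \cite{FIKO} inverted these transforms under a hypothesis like Assumption 1, for coefficients whose difference is supported in a certain subset of $Q$; see also \cite{FK}. Results for time-dependent metrics, with full data and under curvature or smallness conditions, appear in \cite{AFO22,AFO25,ORS}.

Several of our tools come from earlier work. Reflected Gaussian beams are classical \cite{Ral,KKL}, and they were applied to nonlinear inverse problems in \cite{HUZ,LW}. Broken rays were used in \cite{Esk,KS}, and in \cite{YZ} for data on disjoint sets. The time-reflected term that makes a solution vanish at $t=0$ or $t=T$ is taken from \cite{KO}. That paper also mentions lateral reflections, but sets them aside because they lead to a broken ray transform. Under Assumption 1, our inversion of the light ray transform adapts the method of \cite{FIKO}. In the TA case it is a Fourier slice argument in the spirit of \cite{Ste,Sal}. The fact that a product structure by itself makes the geodesic ray transform injective is due to Salo \cite[Theorem 1.3]{Salo}.

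The step that we have not found in the literature is the observation that, under \eqref{eq:cover}, no broken ray transform has to be inverted.

\subsection{Outline for the proof of Theorem \ref{thm:main}}

Follow a light ray, with its reflections, from $t=0$ to $t=T$. A Gaussian beam along this ray can be launched at $t=0$ or at any reflection point in $U$. It can be observed at $t=T$ or at any reflection point in $V$. Thus the data give the integrals of the coefficients from $t=0$ to $t=T$, from $t=0$ to each point in $V$, and from each point in $U$ to $t=T$. If every reflection point lies in $U\cup V$, subtraction gives the integral over each unbroken segment. This reduction works on every compact manifold, and the geometric hypotheses are used to invert the light ray transform.

Section \ref{sec:data} treats the direct problem and the integral identity. Section \ref{sec:rays} contains the geometric arguments. We construct the special solutions in Section \ref{sec:beams} and prove the results in Section \ref{sec:proof}.

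\section{The Partial Cauchy Data and an Integral Identity}\label{sec:data}

All our solutions belong to the space
\[
\cE=\{u\in C([0,T];H^1(M))\cap C^1([0,T];L^2(M)):\ \Box u\in L^2(Q),\ u|_\Sigma\in C_0^\infty(\Sigma)\}.
\]
By \cite[Theorem 2.1]{LLT} and a standard perturbation argument (see \cite[Section 2.1]{FIKO}), problem \eqref{eq:ibvp} has a unique solution in $\cE$, also with a source in $L^2(Q)$. Moreover, every $u\in\cE$ has $\p_\nu u\in L^2(\Sigma)$.

Approximating $\Box u$ and the initial data by test functions, we obtain smooth functions with the same lateral trace that converge to $u$ in the energy norm. Their images under $\Box$ and their normal derivatives converge in $L^2$. This justifies the boundary calculations below. Integrals are taken with respect to $dt$ and the Riemannian measures, and $|du|$ is measured with $dt^2+g$.

The formal transpose of $\cL_{A,q}$ is $\cL_{A,q}^{\mathsf t}=\cL_{-A,\,q-\p_ta+\dv_g\omega}$, which is again an operator of the class \eqref{eq:op}. For $w,v\in\cE$ with $w|_\Sigma=0$, Green's formula reads
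\begin{equation}\label{eq:green}
\int_Q\big(v\,\cL_{A,q}w-w\,\cL^{\mathsf t}_{A,q}v\big)=\Big[\int_M(v\p_tw-w\p_tv+awv)\Big]_{t=0}^{t=T}-\int_\Sigma v\,\p_\nu w .
\end{equation}

\begin{lem}\label{lem:energy}
Let $r\in\cE$ have zero initial and lateral data, and let $R=\cL_{A,q}r$. Then
\[
\sup_t\|dr(t)\|_{L^2(M)}\le C\|R\|_{L^1(0,T;L^2(M))},\qquad
\sup_t\|r(t)\|_{L^2(M)}\le C\|R\|_{L^1(0,T;H^{-1}(M))}.
\]
\end{lem}

\begin{proof}
The first bound is the energy estimate. For the second, fix $s\in(0,T]$ and $\chi\in L^2(M)$. Let $z$ solve $\cL^{\mathsf t}_{A,q}z=0$ for $0<t<s$, with zero lateral data, $z(s)=0$, and $\p_tz(s)=\chi$. The energy estimate gives $\|z(t)\|_{H^1_0}\le C\|\chi\|_{L^2}$. Formula \eqref{eq:green} on $(0,s)$ gives $\int_Mr(s)\chi=-\int_0^s\int_MRz$, and the bound follows.
\end{proof}

The relations \eqref{eq:gauge} say that $\cL_{A_2,q_2}=e^{-\psi}\cL_{A_1,q_1}e^{\psi}$. They also give $(d+\frac12A_1)(e^\psi u)=e^\psi(d+\frac12A_2)u$. If $\psi\in W^{2,\infty}(Q)$ vanishes on $\p Q$, then $u\mapsto e^\psi u$ preserves $\cE$ as well as all inputs and outputs. This proves the ``if'' parts of Theorems \ref{thm:main} and \ref{thm:restricted}.

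We prove the converses together, and refer to the setting of Theorem \ref{thm:restricted} as the \emph{restricted case}. Write $\cL_i=\cL_{A_i,q_i}$ and $A_i=a_idt+\omega_i$. A pair $(u,v)\in\cE\times\cE$ is \emph{admissible} if
\[
\cL_2u=0,\quad\cL_1^{\mathsf t}v=0,\quad u|_\Sigma\in C_0^\infty(U),\quad v|_\Sigma\in C_0^\infty(V),\quad(uv)|_\Sigma=0,\quad v|_{t=T}=0 .
\]
In the restricted case we also require $u|_{t=0}=0$.

\begin{lem}\label{lem:identity}
If the data of $\cL_1$ and $\cL_2$ coincide, then every admissible pair satisfies
\begin{equation}\label{eq:identity}
\int_Q\big(\n{A_2-A_1,du}+(q_2-q_1)u\big)v=-\frac12\int_M\big((a_2-a_1)uv\big)\big|_{t=0}.
\end{equation}
If the data are instead defined with the ordinary derivatives $\p_tu|_{t=0}$ and $\p_\nu u|_V$, the same holds with zero on the right-hand side.
\end{lem}

\begin{proof}
Let $\tilde u$ solve $\cL_1\tilde u=0$ with the same inputs as $u$, and put $w=u-\tilde u$. Then $\cL_1w=-(\cL_2-\cL_1)u$, and $w$ vanishes on $\Sigma$, at $t=0$, and at $t=T$. Furthermore,
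\[
\p_tw|_{t=0}=-\tfrac12(a_2-a_1)u|_{t=0},\qquad\p_\nu w|_V=-\tfrac12(\omega_2-\omega_1)(\nu)\,u|_V .
\]
For the ordinary data both of these traces are zero. In either case $v\p_\nu w=0$ on $\Sigma$, and the claim follows from \eqref{eq:green}.
\end{proof}

\section{Broken Rays and the Light Ray Transform}\label{sec:rays}

\subsection{Broken rays}

A \emph{trajectory} is a continuous curve $\gamma:\R\to M$ that meets $\p M$ finitely often in each bounded time interval, is a unit speed geodesic in between, and at the boundary obeys
\begin{equation}\label{eq:reflection}
\dot\gamma(t+)=\dot\gamma(t-)-2\n{\dot\gamma(t-),\nu}_g\,\nu,\qquad\n{\dot\gamma(t-),\nu}_g>0 .
\end{equation}
The associated \emph{broken ray} is $\beta(t)=(t,\gamma(t))$. We write $A(\dot\beta)=a(\beta)+\omega(\dot\gamma)$.

We use the following standard fact; see \cite[Chapter 6, \S1]{CFS} and \cite[Section 1.3]{SV}. For Liouville almost every $\rho\in SM$ there is a unique trajectory $\gamma_\rho$ with $\dot\gamma_\rho(0)=\rho$, and the billiard flow $\Phi_t\rho=\dot\gamma_\rho(t)$ preserves the Liouville measure. By Fubini's theorem, for measurable $Z\subset\R\times SM$,
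\begin{equation}\label{eq:fubini}
Z\text{ is null}\iff\{t:(t,\Phi_t\rho)\in Z\}\text{ is null for almost every }\rho .
\end{equation}
We call $\gamma$ \emph{generic} if $\gamma(-T),\gamma(0),\gamma(T),\gamma(2T)\in\Mi$ and all points of $\beta$ on $\Sigma$ lie in $U\cup V$.

\begin{lem}\label{lem:generic}
\begin{enumerate}
\item[(i)] The trajectory $\gamma_\rho$ is generic for almost every $\rho$.
\item[(ii)] Two different trajectories agree only on a null set of times.
\item[(iii)] For all but countably many $T$, the set of $\rho$ with $\gamma_\rho$ $2T$-periodic is null.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The condition at the four fixed times follows from the invariance of the measure. Let $Z\subset\R\times SM$ consist of the points on light ray segments that issue transversally from $\Sigma\setminus(U\cup V)$. By \eqref{eq:cover}, $Z$ lies in the image of a null set under a smooth map between manifolds of dimension $2n$, so it is null. A broken ray that reflects on $\Sigma\setminus(U\cup V)$ spends positive time in $Z$. Now apply \eqref{eq:fubini}.

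(ii) A set of times of positive measure has an accumulation point that is not a reflection time of either trajectory. At such a time both positions and velocities agree, so the trajectories coincide.

(iii) The sets of trajectories with a given least period are disjoint, so only countably many of them have positive measure. The least period of a $2T$-periodic trajectory is $2T/m$ for some integer $m\ge1$.
\end{proof}

\subsection{From broken rays to segments}

Let $\gamma$ be generic, with reflection times $t_1<\dots<t_N$ in $(0,T)$, and put $t_0=0$, $t_{N+1}=T$. A pair of indices $0\le k<l\le N+1$ is \emph{accessible} if
\[
\big(k=0\ \text{ or }\ \beta(t_k)\in U\big)\quad\text{and}\quad\big(l=N+1\ \text{ or }\ \beta(t_l)\in V\big).
\]
In the restricted case, the single pair $(0,N+1)$ is counted as accessible only if
\begin{equation}\label{eq:extra}
\begin{gathered}
\gamma\text{ is not $2T$-periodic, or the broken ray }t\mapsto(t,\gamma(-t))\\
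\text{meets $U$ at some time and meets $V$ at a strictly later time.}
\end{gathered}
\end{equation}

For $\rho\in S\Mi$, let $\sigma_\rho:I_\rho\to\Mi$ be the maximal geodesic in $\Mi$ with $\dot\sigma_\rho(0)=\rho$. If $M$ is a TA manifold, let $\cS=\{\rho\in S\Mi:dx_1(\rho)<0\}$. Otherwise let $\cS=\{\rho\in S\Mi:I_\rho\text{ is bounded}\}$. In both cases $\cS$ is invariant along these geodesics, and $I_\rho$ is bounded for $\rho\in\cS$.

\begin{lem}\label{lem:chain}
Under the hypotheses of Theorem \ref{thm:main} or Theorem \ref{thm:restricted}, almost every trajectory $\gamma$ has the following property. If $G:[0,T]\to\C$ satisfies $G(t_k)=G(t_l)$ for all accessible pairs, then $G(t_j)=G(t_{j+1})$ for every $j$ such that $\dot\gamma\in\cS$ on $(t_j,t_{j+1})$.
\end{lem}

\begin{proof}
Let $\gamma$ be generic. Then $G=G(0)$ at the reflection times belonging to $V$, and $G=G(T)$ at those belonging to $U$. Hence all the values $G(t_j)$ agree as soon as $G(0)=G(T)$. This proves the lemma for Theorem \ref{thm:main} and for Theorem \ref{thm:restricted}(a).

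Consider case (b), and write $\dot x_1=dx_1(\dot\gamma)$. Suppose that $\dot x_1<0$ on $(t_j,t_{j+1})$ and $G(t_j)\ne G(t_{j+1})$. Then $G(0)\ne G(T)$. Consequently no reflection point lies in $U\cap V$, and no reflection in $U$ precedes one in $V$. Thus the sequence $G(t_0),\dots,G(t_{N+1})$ changes its value exactly once. It follows that $\beta(t_1),\dots,\beta(t_j)\notin U$ and $\beta(t_{j+1}),\dots,\beta(t_N)\notin V$.

The quantity $\dot x_1$ is constant between reflections. By \eqref{eq:reflection} and (b), along any broken ray in $\overline Q$ it can decrease only at points of $U$ and increase only at points of $V$. For our ray it is therefore largest on $(t_j,t_{j+1})$, so $\dot x_1<0$ throughout $[0,T]$.

We claim that \eqref{eq:extra} holds. We may assume that $\gamma$ is $2T$-periodic. The curve $t\mapsto\gamma(-t)$, $0\le t\le T$, then runs from $\gamma(0)$ to $\gamma(T)$, with initial velocity $-\dot\gamma(0)$ and final velocity $-\dot\gamma(T)$. Its $x_1$-velocity is positive at both ends. It is negative somewhere in between, since $x_1(\gamma(T))<x_1(\gamma(0))$. So this velocity first decreases and later increases, which gives \eqref{eq:extra}. Hence $(0,N+1)$ is accessible and $G(0)=G(T)$, a contradiction.
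\end{proof}

\subsection{Inversion of the light ray transform}

We extend coefficients by zero outside $Q$ and choose Borel representatives. For $(t,\rho)\in\R\times S\Mi$ put
\[
Lq(t,\rho)=\int_{I_\rho}q(t+r,\sigma_\rho(r))\,dr,\qquad
LA(t,\rho)=\int_{I_\rho}\big(a+\omega(\dot\sigma_\rho(r))\big)(t+r,\sigma_\rho(r))\,dr .
\]

\begin{prop}\label{prop:inversion}
Let $(M,g)$ be a TA manifold or satisfy Assumption 1. Let $q\in L^\infty(Q)$, and let $A$ be a one-form of class $W^{1,\infty}(Q)$.
\begin{enumerate}
\item[(i)] If $Lq=0$ almost everywhere on $\R\times\cS$, then $q=0$.
\item[(ii)] If $LA=0$ almost everywhere on $\R\times\cS$, then $A=d\psi$ for some $\psi\in W^{2,\infty}(Q)$ with $\psi|_{\p Q}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case 1: $M$ is a TA manifold.} Let $\varphi_s$ be the geodesic flow on $SM_0$. Define functions of $(t,x_1,z)\in\R^2\times SM_0$ by
\[
(f_0,f_1,f_2)=(q,0,0)\ \text{ in (i)},\qquad(f_0,f_1,f_2)=(a,\omega(\p_{x_1}),\omega(z))\ \text{ in (ii)}.
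\]
They are bounded and compactly supported. Put $F_\theta=f_0-f_1\cos\theta+f_2\sin\theta$.

A complete light ray in $\R^2\times M_0$ with $\dot x_1<0$ meets $\R\times\Mi$ in countably many segments. The geodesic flow of $\R\times M_0$ preserves the Liouville measure, so almost every such ray spends zero time in the null set where the transform is nonzero. For such a ray the integral over each segment vanishes. Parametrizing the rays at $t=0$, we get
\begin{equation}\label{eq:lines}
\int_\R F_\theta\big(r,x_1-r\cos\theta,\varphi_{r\sin\theta}(z)\big)\,dr=0
\end{equation}
for almost every $(x_1,z,\theta)\in\R\times SM_0\times(0,\pi/2)$.

Composition with $\varphi_s$ is a strongly continuous unitary group on $L^2(SM_0)$. By the spectral theorem there are a $\sigma$-finite measure space $Y$, a real function $\eta$ on $Y$, and a unitary map $\mathcal U:L^2(SM_0)\to L^2(Y)$ such that $\mathcal U(f\circ\varphi_s)=e^{is\eta}\mathcal Uf$. Let
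\[
\hat f_j(\tau,\xi,y)=\int_{\R^2}e^{-i(\tau t+\xi x_1)}(\mathcal Uf_j)(t,x_1,y)\,dt\,dx_1 .
\]
For almost every $y$ this is an entire function of $(\tau,\xi)$. Applying $\mathcal U$ and the Fourier transform in $x_1$ to \eqref{eq:lines} gives
\begin{equation}\label{eq:slice}
(\hat f_0-\hat f_1\cos\theta+\hat f_2\sin\theta)\big(\xi\cos\theta-\eta(y)\sin\theta,\ \xi,\ y\big)=0 .
\end{equation}
Use this for a countable dense set of $\theta\in(0,\pi/2)$. By analyticity, for almost every $y$ it then holds for all real $\theta$ and $\xi$.

Fix such a $y$, and let $|\tau|<|\xi|$. The equation $\tau-\xi\cos\theta+\eta\sin\theta=0$ has two different solutions modulo $2\pi$. The two vectors $(1,-\cos\theta,\sin\theta)$ span the plane orthogonal to $(\tau,\xi,\eta)$. Thus \eqref{eq:slice} shows that $(\hat f_0,\hat f_1,\hat f_2)$ is a multiple of $(\tau,\xi,\eta)$, and so
\begin{equation}\label{eq:curl}
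\tau\hat f_1=\xi\hat f_0,\qquad\tau\hat f_2=\eta\hat f_0 .
\end{equation}
By analyticity these identities hold for all $(\tau,\xi)$. In (i) the first one gives $\hat f_0=0$, that is, $q=0$.

In (ii), setting $\tau=0$ gives $\int_\R a\,dt=0$. Hence $\psi=\int_{-\infty}^ta\,dt'$ is a bounded function on $\R^2\times M_0$ supported in $\overline Q$, and $i\tau\hat\psi=\hat f_0$. By \eqref{eq:curl}, $\hat f_1=i\xi\hat\psi$ and $\hat f_2=i\eta\hat\psi$. This says that $\p_{x_1}\psi=\omega(\p_{x_1})$, and that the derivative of $\psi$ along $\varphi_s$ is $\omega(z)$. Therefore $d\psi=A$ as distributions on the whole of $\R^2\times M_0$. So $\psi$ is Lipschitz there, and consequently it vanishes on $\p Q$. Finally, $d\psi=A$ gives $\psi\in W^{2,\infty}(Q)$.

\emph{Case 2: $M$ satisfies Assumption 1.} Denote time moments by $q^{(k)}=\int_0^Tt^kq\,dt$, and define $a^{(k)}$ and $\omega^{(k)}$ in the same way. By Santal\'o's formula, for almost every nontangential geodesic $\sigma$ we have $\int_0^\ell q(s+r,\sigma(r))\,dr=0$ for almost every $s$. Multiplying by $s^k$ and integrating in $s$ gives
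\begin{equation}\label{eq:moments}
\sum_{j=0}^k\binom kj\int_0^\ell(-r)^{k-j}q^{(j)}(\sigma(r))\,dr=0 .
\end{equation}
By induction and Assumption 1, all $q^{(k)}$ vanish. This proves (i).

In (ii), identity \eqref{eq:moments} holds with $a^{(j)}+\omega^{(j)}(\dot\sigma)$ in place of $q^{(j)}$. We show by induction that there are $p_k\in C^1(M)$, vanishing on $\p M$, such that
\[
\omega^{(k)}=dp_k,\qquad a^{(k)}=-kp_{k-1},\qquad\text{where }p_{-1}=0 .
\]
Assume this for all $j<k$. For these $j$, integration by parts gives
\[
\binom kj\int_0^\ell(-r)^{k-j}\omega^{(j)}(\dot\sigma)\,dr=\binom k{j+1}(j+1)\int_0^\ell(-r)^{k-j-1}p_j(\sigma)\,dr .
\]
For $j\le k-2$ this cancels the term containing $a^{(j+1)}$. What remains is
\[
\int_0^\ell\big((a^{(k)}+kp_{k-1})(\sigma)+\omega^{(k)}(\dot\sigma)\big)\,dr=0,
\]
and Assumption 1 completes the induction.

Put $\psi=\int_0^ta\,dt'$. Then $\psi(0)=0$, $\psi(T)=a^{(0)}=0$, and $\int_0^Tt^k\psi\,dt=-a^{(k+1)}/(k+1)=p_k$. Thus all time moments of $\psi|_\Sigma$ and of $d_x\psi-\omega$ vanish. Hence $\psi|_{\p Q}=0$ and $d\psi=A$.
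\end{proof}

\section{Construction of Solutions Based on Reflected Gaussian Beams}\label{sec:beams}

\subsection{Gaussian beams for the unperturbed operator}

Let $\gamma$ be a trajectory, and let $[S,S']$ be an interval with $\gamma(S),\gamma(S')\in\Mi$. Let $t_1<\dots<t_N$ be the reflection times in this interval, and put $t_0=S$, $t_{N+1}=S'$. Embed $M$ in a closed manifold of the same dimension, and let $\gamma_j$ be the geodesic there that agrees with $\gamma$ on $[t_j,t_{j+1}]$. For $0<\delta'\ll\delta\ll1$ define the tubes
\[
\cT_j=\{(t,x)\in[S,S']\times M:\ t_j-\delta<t<t_{j+1}+\delta,\ \dist(x,\gamma_j(t))<\delta'\}.
\]
By transversality, $\gamma_j(t)\notin M$ for the times in this range that lie outside $[t_j,t_{j+1}]$. Also, $\cT_j$ meets the lateral boundary only near the reflection points at the ends of the $j$th segment.

A \emph{Gaussian beam along $\gamma$ of sign $\epsilon=\pm1$} is a collection of smooth functions $W_j=h^{-n/4}e^{i\phi_j/h}b_j$ on $[S,S']\times M$, where $0\le j\le N$ and $0<h<1$, with the following properties.
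\begin{enumerate}
\item[(G1)] The amplitude $b_j$ is a polynomial in $h$ with smooth coefficients supported in $\cT_j$. The phase $\phi_j$ is independent of $h$ and smooth on $\overline{\cT_j}$, where $d_x\phi_j\ne0$ and $\operatorname{Im}\phi_j\ge c_0\dist(x,\gamma_j(t))^2$ with $c_0>0$. For $t_j<t<t_{j+1}$, we have $d\phi_j=\epsilon(-dt+\dot\gamma^\flat)$ at $\beta(t)$.
\item[(G2)] $\Box W_j=\cO(h)$ uniformly. For $1\le j\le N$, the restriction of $W_{j-1}+W_j$ to $[t_j-2\delta,t_j+2\delta]\times\p M$ is $\cO(h)$ in $C^2$.
\item[(G3)] $\|W_j(t)\|_{L^2(M)}\to1$ as $h\to0$, for $t_j<t<t_{j+1}$.
\end{enumerate}

\begin{lem}\label{lem:beams}
Gaussian beams along $\gamma$ exist, with $\delta$ and $\delta'$ arbitrarily small.
\end{lem}

\begin{proof}
Properties (G1) and (G2), with any power of $h$ in place of $\cO(h)$ and with a leading amplitude that does not vanish on the ray, are the outcome of the classical construction of reflected Gaussian beams. See \cite{Ral}, \cite[Section 2.4]{KKL}, or \cite[Section 4]{HUZ}. In that construction the eikonal and transport equations are solved to high order along each $\gamma_j$. At each reflection point, the boundary Taylor expansions of $(\phi_j,b_j)$ and $(\phi_{j-1},-b_{j-1})$ are matched. The transversal cutoff produces exponentially small errors, and the cutoff at the ends of a tube acts outside $M$.

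To obtain (G3), use (G2) to subtract from $\sum_jW_j$ a function of size $\cO(h)$ in $C^2$, so that the result $W$ vanishes on the lateral boundary. Since $\Box W=\cO(h)$, the energy identity shows that $\|dW(t)\|_{L^2}$ is constant in $t$ up to $\cO(h)$. For $t_j<t<t_{j+1}$, (G1) gives $h^2\|dW(t)\|_{L^2}^2=2\|W_j(t)\|^2_{L^2}+o(1)$. At any one such time the right-hand side has a positive limit, given by a Gaussian integral. So the limit is the same for all such times, and we multiply all $W_j$ by a common constant.
\end{proof}

Complex conjugation turns a beam into a beam of the opposite sign. So does a time reflection $t\mapsto t_*-t$, which replaces $\gamma(t)$ by $\gamma(t_*-t)$. For small $\delta$, a beam also restricts to a beam on a given subinterval whose endpoints are not reflection times.

\subsection{Concentration property}

Now let $[S,S']=[0,T]$. Put $E_j=h^{-n/4}e^{i\phi_j/h}$ on $\cT_j$ and $E_j=0$ elsewhere. By (G1) we have $|W_j|+h|dW_j|\le C|E_j|$ and, uniformly in $t$,
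\begin{equation}\label{eq:gauss}
\|E_j(t)\|_{L^2(M)}\le C,\qquad\|E_j(t)\|_{L^1(M)}\le Ch^{n/4},\qquad\|\dist(\cdot,\gamma_j(t))E_j(t)\|_{L^2(M)}\le Ch^{1/2}.
\end{equation}
Since $\gamma_j$ leaves $M$ at reflection times, we also have
\begin{equation}\label{eq:outside}
\|E_j(t)\|_{L^2(M)}\to0\quad\text{for each }t\in[0,T]\setminus[t_j,t_{j+1}].
\end{equation}
We call $\gamma$ a \emph{Lebesgue trajectory} for $p\in L^\infty(Q)$ if $\gamma(t)$ is a Lebesgue point of $p(t,\cdot)$ for almost every $t\in(0,T)$. By the Lebesgue differentiation theorem and \eqref{eq:fubini}, almost every trajectory has this property.

\begin{lem}\label{lem:concentration}
\begin{enumerate}
\item[(i)] Let the beam have sign $+1$, let $\mu\in C([0,T])$, let $B$ be a continuous one-form on $\overline Q$, and let $\gamma$ be a Lebesgue trajectory for $p$. Then, as $h\to0$,
\[
\int_Q\mu p|W_j|^2\to\int_{t_j}^{t_{j+1}}\mu\,p(\beta)\,dt,\qquad
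h\int_Q\mu\n{B,dW_j}\overline{W_j}\to-i\int_{t_j}^{t_{j+1}}\mu B(\dot\beta)\,dt .
\]
\item[(ii)] Let $\tilde E_{j'}$ be associated with a beam along a trajectory $\tilde\gamma$. Then $\|E_j\tilde E_{j'}\|_{L^1(Q)}\to0$ if $\gamma\ne\tilde\gamma$, or if the two segments occupy disjoint open time intervals.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:gauss} and dominated convergence, it suffices to find the limits of the integrals over $M$ for almost every $t$. By \eqref{eq:outside}, only $t\in(t_j,t_{j+1})$ contributes.

For such $t$, the function $|W_j(t)|^2$ has mass tending to one and is bounded by $Ch^{-n/2}e^{-2c_0\dist(x,\gamma(t))^2/h}$. It is therefore an approximate identity at Lebesgue points, which gives the first limit. The second follows because $h\,dW_j=iW_j\,d\phi_j+\cO(h|E_j|)$ and $\n{B,d\phi_j}=-B(\dot\beta)$ on the ray.

In (ii), if $\gamma\ne\tilde\gamma$, then the two Gaussians have different centers for almost every $t$ by Lemma \ref{lem:generic}(ii). If the time intervals are disjoint, use \eqref{eq:outside}.
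\end{proof}

\subsection{Construction of exact solutions}

For $0\le k<l\le N+1$ write $W^{k,l}=W_k+\dots+W_{l-1}$. The lower order terms will be accounted for by a factor depending on $t$ alone, which does not disturb the boundary conditions.

\begin{prop}\label{prop:solutions}
Let $(W_j)$ be a Gaussian beam along $\gamma$ on $[0,T]$, let $0\le k<l\le N+1$, and put $m(t)=\exp(-\frac12\int_0^tA(\dot\beta)\,dt')$. There are solutions $u=u_h\in\cE$ of $\cL_{A,q}u=0$ such that
\begin{equation}\label{eq:solution}
u=mW^{k,l}+r,\qquad\sup_t\|r(t)\|_{L^2(M)}+h\|dr\|_{L^2(Q)}\to0,\qquad u|_{t=0}=W^{k,l}|_{t=0}.
\end{equation}
The trace $u|_\Sigma$ is supported near those of the points $\beta(t_k)$, $\beta(t_l)$ that lie on $\Sigma$, in neighborhoods that shrink with $\delta$.

The same holds with $m(t)=\exp(\frac12\int_t^TA(\dot\beta)\,dt')$ and with $u|_{t=T}=W^{k,l}|_{t=T}$ in place of the condition at $t=0$.
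\end{prop}

We refer to these as the \emph{forward} and \emph{backward} solutions with indices $(k,l)$.

\begin{proof}
The backward case follows from the forward case by the substitution $t\mapsto T-t$.

\emph{Step 1: An approximate solution.} By (G2), we can subtract from $W^{k,l}$ a smooth function of size $\cO(h)$ in $C^2$, supported near the points $\beta(t_j)$ with $k<j<l$, so that the result $\widetilde W$ vanishes on $\Sigma$ away from $\beta(t_k)$ and $\beta(t_l)$.

The function $A(\dot\beta)$ is bounded and piecewise continuous. Let $\alpha_h$ be its mollification at scale $h^{1/2}$, and put $m_h=\exp(-\frac12\int_0^t\alpha_h)$. Then $m_h(0)=1$, the derivatives $m_h'$ are uniformly bounded, and $m_h\to m$ and $hm_h''\to0$ uniformly. Moreover,
\begin{equation}\label{eq:transport}
2m_h'+A(\dot\beta)m_h\to0\quad\text{at each }t\in(0,T)\setminus\{t_1,\dots,t_N\}.
\end{equation}
Put $R=\cL_{A,q}(m_h\widetilde W)$. Using (G2), we compute
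\[
R=h^{-1}\sum_{j=k}^{l-1}c_jE_j+Z,\qquad c_j=\big(2im_h'\p_t\phi_j+im_h\n{A,d\phi_j}+hm_h''\big)b_j,
\]
where $|Z|\le C\sum_j|E_j|+Ch$.

\emph{Step 2: The $L^2$ bound for $R$.} The functions $c_j$ are bounded and Lipschitz in $x$, uniformly in $t$ and $h$. For $t_j<t<t_{j+1}$, (G1) and \eqref{eq:transport} give
\[
c_j(\beta(t))=\big(-i\epsilon(2m_h'+A(\dot\beta)m_h)+hm_h''\big)b_j(\beta(t))\to0 .
\]
By \eqref{eq:gauss} and \eqref{eq:outside}, the norm $\|c_jE_j(t)\|_{L^2(M)}$ is uniformly bounded and tends to zero for almost every $t$. Hence $h\|R\|_{L^1(0,T;L^2)}\to0$.

\emph{Step 3: The $H^{-1}$ bound for $R$.} On $\cT_j$ let $X_j=\overline{\nabla_g\phi_j}/|\nabla_g\phi_j|^2$, so that $X_j\phi_j=1$. Then
\[
h^{-1}c_jE_j=-i\dv_g(c_jE_jX_j)+iE_j\dv_g(c_jX_j).
\]
By Step 2, the first term on the right tends to zero in $H^{-1}(M)$ for almost every $t$. By \eqref{eq:gauss}, the second term and $Z$ are bounded in $L^2(M)$ and tend to zero in $L^1(M)$. So they tend to zero weakly in $L^2(M)$, and by compactness of the embedding they tend to zero in $H^{-1}(M)$. All these $H^{-1}$ norms are uniformly bounded. Dominated convergence gives $\|R\|_{L^1(0,T;H^{-1})}\to0$.

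\emph{Step 4: The correction.} Let $r'$ solve $\cL_{A,q}r'=-R$ with zero initial and lateral data, and set $u=m_h\widetilde W+r'$. Then $u$ has the stated traces. By Lemma \ref{lem:energy} and Steps 2 and 3, $r'$ satisfies the estimate in \eqref{eq:solution}. The difference $m_h\widetilde W-mW^{k,l}$ satisfies it too, since $m_h-m$ tends to zero uniformly and has a bounded derivative.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:restricted}}\label{sec:proof}

We first attach admissible pairs of solutions to each accessible pair of indices.

\begin{lem}\label{lem:pairs}
Let $\gamma$ be generic, let $(k,l)$ be accessible, and put
\[
\mu(t)=\exp\Big(-\frac12\int_0^tA_2(\dot\beta)\,dt'-\frac12\int_t^TA_1(\dot\beta)\,dt'\Big).
\]
There are admissible pairs $(u,v)=(u_h,v_h)$, bounded in $C([0,T];L^2(M))$, such that
\begin{equation}\label{eq:limits}
h\int_Q\n{B,du}\,v\to-i\int_{t_k}^{t_l}\mu B(\dot\beta)\,dt,\qquad\int_Qp\,uv\to\int_{t_k}^{t_l}\mu\,p(\beta)\,dt .
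\end{equation}
Here $B$ is any continuous one-form on $\overline Q$, and $p\in L^\infty(Q)$ is any function for which $\gamma$ is a Lebesgue trajectory.
\end{lem}

\begin{proof}
Take a Gaussian beam $W$ of sign $+1$ along $\gamma$ on $[-T,2T]$, with $\delta$ small. On $[0,T]$ it gives rise to four beams:
\[
\begin{gathered}
W(t)\ \text{ and }\ \overline{W(t)}\ \text{ along }\gamma,\qquad W(-t)\ \text{ along }\gamma^-(t)=\gamma(-t),\\
\overline{W(2T-t)}\ \text{ along }\gamma^+(t)=\gamma(2T-t).
\end{gathered}
\]
We have $\gamma^-\ne\gamma$ and $\gamma^+\ne\gamma$, because the velocities are opposite at $t=0$ and at $t=T$, respectively. Also, $\gamma^-=\gamma^+$ only if $\gamma$ is $2T$-periodic.

Let $u^0$ be the forward solution for $\cL_2$ with beam $W$ and indices $(k,N+1)$. Let $v^0$ be the backward solution for $\cL_1^{\mathsf t}$ with beam $\overline W$ and indices $(0,l)$. The one-form of $\cL_1^{\mathsf t}$ is $-A_1$, so the product of the two factors $m$ is $\mu$. By Proposition \ref{prop:solutions} and Lemma \ref{lem:concentration}, the limits \eqref{eq:limits} hold for $(u^0,v^0)$.

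The trace $u^0|_\Sigma$ vanishes if $k=0$, and is otherwise supported near $\beta(t_k)\in U$. The trace $v^0|_\Sigma$ vanishes if $l=N+1$, and is otherwise supported near $\beta(t_l)\in V$. The two supports are disjoint since $t_k<t_l$. Moreover, $u^0(0)=0$ if $k\ge1$, and $v^0(T)=0$ if $l\le N$.

It remains to arrange the conditions at $t=0$ and $t=T$ in the other cases. Set $u=u^0-u^-$ and $v=v^0-v^+$, where $u^-$ and $v^+$ are zero except as follows.
\begin{itemize}
\item If $l=N+1$, let $v^+$ be the backward solution for $\cL_1^{\mathsf t}$ built from all pieces of the beam $\overline{W(2T-t)}$. Then $v^+|_\Sigma=0$ and $v^+(T)=v^0(T)$.
\item If $k=0$ in the restricted case, let $u^-$ be the forward solution for $\cL_2$ built from all pieces of the beam $W(-t)$. Then $u^-|_\Sigma=0$ and $u^-(0)=u^0(0)$.
\end{itemize}
The pair $(u,v)$ is admissible. By Lemma \ref{lem:concentration}(ii), the products involving $u^-$ or $v^+$ do not contribute to \eqref{eq:limits}, with one exception. The exception occurs when both $u^-$ and $v^+$ are present and $\gamma^-=\gamma^+$.

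In that situation we are in the restricted case, $(k,l)=(0,N+1)$, and $\gamma$ is $2T$-periodic. By \eqref{eq:extra}, the broken ray of $\gamma^-$ meets $U$ at a time $s_1$ and meets $V$ at a time $s_2>s_1$. We then build $u^-$ only from the segments in $[0,s_1]$, and $v^+$ only from those in $[s_2,T]$. The values $u^-(0)$ and $v^+(T)$ are unchanged. The lateral traces of $u$ and $v$ are now supported in disjoint subsets of $U$ and $V$, so the pair is still admissible. The remaining product is negligible by the second alternative in Lemma \ref{lem:concentration}(ii).
\end{proof}

From now on we assume that the data of $\cL_1$ and $\cL_2$ coincide.

\subsection{Uniqueness of the one-form}\label{ssec:oneform}

Put $A=A_2-A_1$. Let $\gamma$ be generic and $(k,l)$ accessible. Insert the pairs of Lemma \ref{lem:pairs} into \eqref{eq:identity} and multiply by $h$. The term with the potentials and the right-hand side are then $\cO(h)$, so
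\[
\int_{t_k}^{t_l}\mu A(\dot\beta)\,dt=0 .
\]
The function $\mu$ is a nonzero constant multiple of $G(t)=\exp(-\frac12\int_0^tA(\dot\beta)\,dt')$, and $G'=-\frac12A(\dot\beta)G$. Therefore $G(t_k)=G(t_l)$. By Lemma \ref{lem:chain}, for almost every trajectory,
\[
\int_{t_j}^{t_{j+1}}A(\dot\beta)\,dt\in4\pi i\Z\quad\text{whenever }\dot\gamma\in\cS\text{ on }(t_j,t_{j+1}).
\]
Each unbroken segment of $\beta$ either misses $Q$ or meets it over one of the intervals $(t_j,t_{j+1})$. Hence \eqref{eq:fubini} gives $LA\in4\pi i\Z$ almost everywhere on $\R\times\cS$.

For fixed $\rho\in\cS$, the function $t\mapsto LA(t,\rho)$ is continuous. It has compact support because $I_\rho$ is bounded. It follows that $LA=0$ almost everywhere on $\R\times\cS$. By Proposition \ref{prop:inversion}(ii), $A_2-A_1=2d\psi$ for some $\psi\in W^{2,\infty}(Q)$ with $\psi|_{\p Q}=0$.

\subsection{Uniqueness of the potential}

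Replace $\cL_2$ by $e^\psi\cL_2e^{-\psi}$. As shown in Section \ref{sec:data}, this does not change the data. So we may assume that $A_2=A_1$, and we must prove that $q=q_2-q_1$ vanishes.

Now \eqref{eq:identity} reads $\int_Qquv=0$, and $\mu$ is a nonzero constant. Let $\gamma$ be generic and a Lebesgue trajectory for $q$. By Lemma \ref{lem:pairs}, the function $G(t)=\int_0^tq(\beta)\,dt'$ satisfies $G(t_k)=G(t_l)$ for all accessible pairs. Lemma \ref{lem:chain} and \eqref{eq:fubini} give $Lq=0$ almost everywhere on $\R\times\cS$. Thus $q=0$ by Proposition \ref{prop:inversion}(i).

Undoing the gauge transformation gives \eqref{eq:gauge}. The assertion about countably many $T$ is Lemma \ref{lem:generic}(iii). This proves Theorems \ref{thm:main} and \ref{thm:restricted}. \qed

\subsection{Proof of Corollary \ref{cor:damping}}

Let $\tilde g=c^{-1}g$, so that $(M,\tilde g)$ is a TA manifold. Since $c\Delta_g=\Delta_{\tilde g}+\frac{n-2}2\n{d\log c,d_x\,\cdot\,}_{\tilde g}$, we have
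\begin{equation}\label{eq:conformal}
c\,\big(c^{-1}\p_t^2-\Delta_g+a_i\p_t+q_i\big)=\cL_{A_i,cq_i},\qquad A_i=ca_i\,dt+\tfrac{n-2}2\,d\log c,
\end{equation}
where $\cL$ is formed with $\tilde g$. The normal derivatives for $g$ and $\tilde g$ differ by a known factor.

By the last statement of Lemma \ref{lem:identity}, identity \eqref{eq:identity} holds for these operators with zero right-hand side. The argument of Subsection \ref{ssec:oneform} therefore gives $c(a_2-a_1)\,dt=2d\psi$ with $\psi|_{\p Q}=0$. Then $d_x\psi=0$ and $\psi|_\Sigma=0$, so $\psi=0$ and $a_1=a_2$.

Since $A_1=A_2$, the hypothesis of the corollary now says that $\Lambda^{U,V}_{A_1,cq_1}=\Lambda^{U,V}_{A_1,cq_2}$. Theorem \ref{thm:main} applies with a gauge function that satisfies $d\psi=0$ and hence vanishes. We conclude that $q_1=q_2$. \qed

\end{document}
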